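\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\R}{\mathsf{R}}
\newcommand{\Rd}{\dot{\mathsf{R}}^{d}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Cc}{\mathcal{C}_{\mathrm{com}}^{+}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short construction of super-Brownian motion\\ with a point source}
\author{Claude}
\date{Autonomous unpublished manuscript}
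\maketitle

\begin{quote}
\textbf{Abstract}\quad We give a short proof of the theorem of Fleischmann and
Mueller on the existence of super-Brownian motion with extra birth at the
origin in dimensions two and three. It rests on one pointwise estimate for the
linear flow. A single monotone scheme then solves the log-Laplace equation,
gives uniqueness, and produces the transition laws. We also show that the
original description of the state space needs a correction.

\smallskip
{\small\emph{Key words.} Superprocess, one-point potential, log-Laplace
equation, monotone iteration.\quad \emph{Subject classifications.} 60J68, 60J80.}
\end{quote}

{\scriptsize\tableofcontents}

\section{Introduction}

\subsection{Motivation and background}

On the line, Brownian particles visit the origin, and a super-Brownian motion
can be given extra offspring there \cite{EF}. In higher dimensions points are
polar. For $d=2,3$ a point source can nevertheless be felt. The Laplacian on
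smooth functions with compact support in $\Rd:=\R^d\setminus\{0\}$ has, besides
the usual one, a family of self-adjoint extensions $\Delta^{(\alpha)}$,
$\alpha\in\R$, which play the role of $\Delta$ plus a potential sitting at $0$;
see \cite{AGHH}. Albeverio, Brze\'zniak and Dabrowski \cite{ABD} found the
kernels of the semigroups $S^\alpha_t=\exp(t\Delta^{(\alpha)})$. For a recent
path-space description in $d=3$, see \cite{Nak}.

Fleischmann and Mueller \cite{FM} proved that $S^\alpha$ is the mean flow of a
superprocess. This process was studied further in \cite{FMV,GK}, and we know of
no construction other than the original one. The difficulty is that $S^\alpha$
is not sub-Markov. It even turns bounded functions into functions with a pole
at $0$, and on these the branching non-linearity has no Lipschitz bound.

\subsection{Sketch of result and method}

The process $X$ is to satisfy
\begin{equation}\label{logLap}
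-\log\E_\mu\,\e^{-\la X_t,f\ra}=\la\mu,v(t)\ra,\qquad t\ge0,
\end{equation}
where $v\ge0$ solves, in integral form,
\begin{equation}\label{formal}
\frac{\partial v}{\partial t}=\Delta^{(\alpha)}v-\eta\,v^{1+\beta},\qquad v(0)=f.
\end{equation}
We prove the following result of \cite{FM}. Test functions and initial
measures are specified in Theorem \ref{T.ex}.

\begin{theorem}[\textbf{Existence of $X$}]\label{T.rough}
Let $d\in\{2,3\}$, $\alpha\in\R$, $\eta\ge0$ and $0<\beta\le1$, with $\beta<1$
if $d=3$. Then \eqref{logLap} and \eqref{formal} determine a time-homogeneous
measure-valued Markov process, uniquely in law. It is non-degenerate if $\eta>0$.
\end{theorem}

The proof in \cite{FM} has three stages. It develops smoothing estimates and
strong continuity for $S^\alpha$ in a weighted Lebesgue space. It solves
\eqref{formal} by nested iterations and a contraction argument with singular
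time weights. Finally it proves that a separate Trotter scheme converges to the
solution, in order to recognize a log-Laplace functional.

We argue pointwise and use order in place of norms. The function
$\eta u^{1+\beta}$ is approximated from below by Lipschitz functions $\psi_k$.
The corresponding solutions decrease in $k$. Their limit solves \eqref{formal}
and lies above every other solution. Since the non-linear term is absorbing,
two ordered solutions coincide, which gives uniqueness. Moreover, each Picard
iterate for $\psi_k$ is the log-Laplace functional of a Poisson cluster
measure, so no second approximation is needed. The singularity at $0$ is
controlled by the estimate $S^\alpha_t\phi^p\le C\phi^p$, where
$\phi(x)=|x|^{-(d-1)/2}$ (Lemma \ref{L.weight}).

Several ingredients are borrowed. Removing a linear term by an integrating
factor and iterating within the class of log-Laplace functionals is classical;
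see \cite{Sil,Wat} and \cite[Chapter 2]{Li}. The closest version known to us is
that of Fang and Li \cite[Section 3]{FL}, who also approximate the branching
mechanism from below. They have no spatial motion, and they pass to the limit
by Gronwall's inequality for bounded solutions. Monotone limits are used for
superdiffusions with unbounded coefficients in \cite{EP}. The weight $\phi$, the
kernel bound \eqref{kernel}, and the ideas behind the proofs of \eqref{Hnorm}
and of continuity in $x$ come from \cite{FM}. All of these are proved below.
Apart from textbook facts, we quote only the formulas of \cite{ABD} which define
the model.

\begin{remark}[\textbf{The state space}]\label{R.state}
The precise theorem in \cite{FM} (Theorem 4.4 of the journal version) uses a
cone $\Phi$ of test functions and the set $\cM$ of measures which integrate
every $\varphi\in\Phi$. We cover all its parameters, all $\varphi\in\Phi$ and
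all initial states $\mu\in\cM$, and we show that $\la X_t,\varphi\ra<\infty$
almost surely for each $\varphi\in\Phi$. In \cite{FM} the process is called
$\cM$-valued, which asks for a null set independent of $\varphi$. We prove this
when $\la\mu,\phi\ra<\infty$ or $\eta=0$, and show that it is \emph{false} in
all other cases (Proposition \ref{P.state}). For this reason our state space is
somewhat larger than $\cM$.\hfill$\Diamond$
\end{remark}

\subsection{Outline}

Section \ref{S.lin} contains the linear estimate, and Section \ref{S.eq} solves
the log-Laplace equation. The process is obtained in Subsections
\ref{SS.rep} and \ref{SS.X}. Subsection \ref{SS.state} justifies Remark
\ref{R.state} and is not part of the existence proof.

\section{The heat flow with a point source}\label{S.lin}

We fix notation, recall the kernel of $S^\alpha$, and show that $S^\alpha$
preserves certain powers of $|x|$ up to a constant (Lemma \ref{L.weight}).

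\subsection{Preliminaries: test functions and measures}

Put
\[
\phi(x):=|x|^{-(d-1)/2},\qquad q:=\frac{d+1}{d-1}.
\]
Then $\phi^{1+q}(x)=|x|^{-d}$. Hence $\phi^{1+p}$ is integrable near $0$ if
$p<q$, and near infinity if $p>q$. The following is assumed throughout.

\begin{hypothesis}[\textbf{Parameters}]\label{H}
Let $d\in\{2,3\}$, $\alpha\in\R$, $\eta\ge0$, $0<\beta\le1$, and
\[
1+\beta<q,\qquad 1<\varrho<q.
\]
The first inequality only excludes $\beta=1$ in $d=3$. The range of $\varrho$
contains the range allowed in \cite{FM}.\hfill$\Diamond$
\end{hypothesis}

Let $\cF$ be the set of continuous $f$ on $\Rd$ with $0\le f\le M\phi$ for some
$M$, and $\Cc$ the subset of those with compact support in $\Rd$. The spaces
used in \cite{FM} are
\[
\cH:=\mathcal L^\varrho(\Rd,\phi\,\dd x),\qquad \Phi:=\cF\cap\cH,\qquad
\cM:=\{\mu:\la\mu,\varphi\ra<\infty\text{ for all }\varphi\in\Phi\}.
\]
Fix $p_0\in(q/\varrho,q)$ and set $w:=\phi\wedge\phi^{p_0}$. Since
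$\varrho<q<p_0\varrho$, we have $w\in\Phi$. With
$\cM_g:=\{\mu:\la\mu,g\ra<\infty\}$, it follows that
\[
\cM_\phi\subset\cM\subset\cM_w\subset\cR,
\]
where $\cR$ is the Polish space of Radon measures on $\Rd$ with the vague
topology. The sets $\cM_\phi$ and $\cM_w$ are Borel in $\cR$.

Estimates are stated for times $t\le T$, with $T>0$ arbitrary. Constants $C$
may depend on $T$ and on the parameters and exponents in use.

\subsection{The kernel $P^\alpha$}

Write $P(t;x,y)=(4\pi t)^{-d/2}\e^{-|x-y|^2/4t}$ for the heat kernel and $S$ for
its semigroup. By \cite[(3.4) and (3.15)]{ABD}, the semigroup $S^\alpha$ has the
kernel
\[
P^\alpha(t;x,y)=P(t;x,y)+t^{-1/2}\phi(x)\phi(y)\,\e^{-R^2/4t}A(t;x,y),
\qquad R:=|x|+|y|,
\]
for $t>0$ and $x,y\ne0$. Here, for $d=3$,
\[
A=\frac{2}{(4\pi)^{3/2}}\Big[1-4\pi\alpha\int_0^\infty\!\dd u\;
\e^{-4\pi\alpha u-(u^2+2uR)/4t}\Big],
\]
and, for $d=2$,
\[
A=\frac1{\sqrt{4\pi}}\int_0^\infty\!\dd u\;\frac{t^u\e^{-\alpha u}}{\Gamma(u)}
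\int_0^\infty\!\dd r\;\frac{r^{u-1}\e^{-rR^2/4t}}{(1+r)^{u+1/2}}\,
\tilde K_0\Big(\frac{|x||y|}{2t}(1+r)\Big),
\]
where $\tilde K_0(z)=\e^z(2z/\pi)^{1/2}K_0(z)$ and
$K_0(z)=\int_0^\infty\dd s\,\e^{-z\cosh s}$ is the Macdonald function.

\begin{lemma}[\textbf{Kernel bound}]\label{L.kernel}
$P^\alpha$ is continuous, and for $0<t\le T$,
\begin{equation}\label{kernel}
0\le P^\alpha(t;x,y)-P(t;x,y)\le
C\,t^{-1/2}\phi(x)\phi(y)\,\e^{-(|x|^2+|y|^2)/4t}.
\end{equation}
\end{lemma}

\begin{proof}
We show that $0\le A\le C$. The same majorants give continuity.

\smallskip\noindent$1^\circ$ ($d=3$). The integrand is at most
$\e^{4\pi|\alpha|u-u^2/4T}$, so $A$ is bounded. The bracket is non-negative:
this is clear for $\alpha\le0$, and for $\alpha>0$ the integral is at most
$1/(4\pi\alpha)$.

\smallskip\noindent$2^\circ$ ($d=2$). From $\cosh s\ge1+s^2/2$ we get
$0\le\tilde K_0\le1$. So the inner integral is at most the Beta integral
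$B(u,\frac12)=\sqrt\pi\,\Gamma(u)/\Gamma(u+\frac12)$, and
\[
0\le A\le\frac12\int_0^\infty\!\dd u\;
\frac{(T\e^{-\alpha})^u}{\Gamma(u+\frac12)}<\infty.\qedhere
\]
\end{proof}

Fix $t>0$ and let $x$ vary in a compact subset of $\Rd$. By \eqref{kernel},
$P^\alpha(t;x,y)$ is bounded by a multiple of $(1+\phi(y))\e^{-|y|^2/8t}$. Since
$\phi^2$ is integrable near $0$, dominated convergence shows that
\begin{equation}\label{cont}
S^\alpha_tg\text{ is continuous on }\Rd
\quad\text{for $t>0$ and Borel $g$ with }0\le g\le M\phi.
\end{equation}
For the same reason both sides of the Chapman--Kolmogorov identity for
$P^\alpha$ are continuous. Thus $S^\alpha_sS^\alpha_tg=S^\alpha_{s+t}g$ holds at
every point, for every Borel $g\ge0$. As usual, $S^\alpha_0$ is the identity.

\subsection{Action of $S^\alpha$ on the weights}

\begin{lemma}[\textbf{Weight estimate}]\label{L.weight}
If $1\le p<q$, then
\[
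S_t\phi^p\le S^\alpha_t\phi^p\le C\phi^p,\qquad 0\le t\le T.
\]
In particular, $S^\alpha_tw\le Cw$.
\end{lemma}

\begin{proof}
Write $\phi^p(x)=|x|^{-a}$, so that $0<a<d$. The region $|y|\ge|x|/2$
contributes at most $2^a|x|^{-a}$ to $S_t\phi^p(x)$. On its complement
$P(t;x,y)\le C|x-y|^{-d}\le C|x|^{-d}$, and $|y|^{-a}$ has integral
$C|x|^{d-a}$. Hence $S_t\phi^p\le C\phi^p$.

Since $p<q$, scaling gives
$\int\dd y\,\phi^{1+p}(y)\,\e^{-|y|^2/4t}=Ct^{1/2-b}$ with a finite $C$, where
$b:=(p-1)(d-1)/4\ge0$. So \eqref{kernel} yields
\begin{equation}\label{source}
0\le(S^\alpha_t-S_t)\phi^p(x)\le
C\phi^p(x)\,\big(|x|^2/t\big)^{b}\,\e^{-|x|^2/4t}\le C\phi^p(x).
\end{equation}
For the last claim take $p=1$ and $p=p_0$.
\end{proof}

\begin{cor}[\textbf{Invariance of $\Phi$}]\label{C.Phi}
$S^\alpha_t\Phi\subset\Phi$ for all $t\ge0$.
\end{cor}

\begin{proof}
Let $\varphi\in\Phi$, $\varphi\le M\phi$ and $t>0$. Then
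$S^\alpha_t\varphi\in\cF$ by \eqref{cont} and Lemma \ref{L.weight}. Jensen's
inequality $(S_t\varphi)^\varrho\le S_t(\varphi^\varrho)$, the symmetry of $P$,
and \eqref{source} with $p=1$ give
\begin{equation}\label{Hnorm}
\|S^\alpha_t\varphi\|_\cH\le
\Big(\int\!\dd x\;\varphi^\varrho\,S_t\phi\Big)^{1/\varrho}
+CM\,\big\|\phi\,\e^{-|\cdot|^2/4t}\big\|_\cH .
\end{equation}
Both terms are finite, because $S_t\phi\le C\phi$ and $\varrho<q$.
\end{proof}

\section{The log-Laplace equation}\label{S.eq}

We first solve the equation with a Lipschitz non-linearity (Lemma
\ref{L.approx}). A decreasing limit then gives well-posedness (Theorem
\ref{T.well}).

\subsection{Setting and statement}

Put $\psi(u):=\eta u^{1+\beta}$. For $f\in\cF$, the integral form of
\eqref{formal} is
\begin{equation}\label{eq}
v(t)+\int_0^t\!\dd s\;S^\alpha_{t-s}\,\psi\big(v(s)\big)=S^\alpha_tf .
\end{equation}
A \emph{solution} is a Borel function $v:\R_+\times\Rd\to\R_+$ satisfying
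\eqref{eq} at every point. This includes the $\Phi$-valued solutions of
\cite{FM}, which are jointly measurable as limits of their averages over small
balls. Every solution belongs to
\[
I_f:=\{u\text{ Borel}:\ 0\le u(t)\le S^\alpha_tf\text{ for all }t\ge0\}.
\]

\begin{theorem}[\textbf{Well-posedness}]\label{T.well}
For each $f\in\cF$, equation \eqref{eq} has exactly one solution $v(t)=V_tf$.
The maps $V_t$ form a semigroup on $\cF$ and leave $\Phi$ invariant. If
$f_n,f\in\cF$ and $f_n\uparrow f$, then $V_tf_n\uparrow V_tf$. If $f\le M\phi$,
then
\begin{equation}\label{defect}
0\le S^\alpha_tf-V_tf\le C\,t\,(M\phi)^{1+\beta},\qquad 0\le t\le T.
\end{equation}
\end{theorem}

\subsection{Approximating equation}

For integers $k\ge1$ and $u\ge0$ set
\[
g_k(u):=k\int_0^u\!\dd z\;\e^{-\psi'(z)/k},\qquad
\psi_k(u):=ku-g_k(u)=\int_0^u\!\dd z\;k\big(1-\e^{-\psi'(z)/k}\big).
\]
Then $g_k(0)=0$ and $0\le g_k'\le k$. Since $k(1-\e^{-a/k})\uparrow a$ for
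$a\ge0$, we have $0\le\psi_k\uparrow\psi$, locally uniformly. Fix $f\in\cF$, and
define for $u\in I_f$
\begin{equation}\label{G}
(G_ku)(t):=\e^{-kt}S^\alpha_tf+
\int_0^t\!\dd s\;\e^{-k(t-s)}S^\alpha_{t-s}\,g_k\big(u(s)\big).
\end{equation}
The next lemma links $G_k$ to \eqref{eq}.

\begin{lemma}[\textbf{Integrating factor}]\label{L.factor}
Let $u\in I_f$, and let $a\ge0$ be a Borel function with
$\int_0^t\dd s\,S^\alpha_{t-s}a(s)<\infty$ everywhere. If the identity
\begin{equation}\label{factor}
u(t)=\e^{-kt}S^\alpha_tf+
\int_0^t\!\dd s\;\e^{-k(t-s)}S^\alpha_{t-s}\big(ku(s)-a(s)\big),\qquad t\ge0,
\end{equation}
holds for one $k\ge0$, then it holds for all $k\ge0$.
\end{lemma}

\begin{proof}
Fix $t$ and $x$. On $[0,t]$, the function $y(r):=S^\alpha_{t-r}u(r)(x)$ is
bounded and $b(r):=S^\alpha_{t-r}a(r)(x)$ is integrable. Applying
$S^\alpha_{t-r}$ to \eqref{factor} at time $r$ gives
\[
\e^{kr}y(r)=S^\alpha_tf(x)+\int_0^r\!\dd s\;\e^{ks}\big(ky(s)-b(s)\big),
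\qquad 0\le r\le t,
\]
and the case $r=t$ is \eqref{factor} again. This scalar equation holds if and
only if $y$ is absolutely continuous with $y(0)=S^\alpha_tf(x)$ and $y'=-b$
almost everywhere. That condition does not involve $k$.
\end{proof}

\begin{lemma}[\textbf{Iteration and comparison}]\label{L.approx}
As $n\uparrow\infty$, the iterates $G_k^n0$ increase in $I_f$ to a solution
$v_k$ of \eqref{eq} with $\psi_k$ in place of $\psi$. If $u$ solves \eqref{eq}
with some continuous $\tilde\psi\ge\psi_k$ in place of $\psi$, then $u\le v_k$.
\end{lemma}

\begin{proof}
The map $G_k$ preserves order. It maps $I_f$ into itself, since $g_k(u)\le ku$
and $\e^{-kt}+\int_0^t\dd s\,k\e^{-k(t-s)}=1$. By monotone convergence, $G_k^n0$
increases to a fixed point $v_k\in I_f$. Lemma \ref{L.factor} with
$a=\psi_k(v_k)\le kv_k$ turns $v_k=G_kv_k$ into the asserted equation.

For $u$ as in the statement, Lemma \ref{L.factor} with $a=\tilde\psi(u)$ gives
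$u\le G_ku$, hence $u\le G_k^nu$. As $g_k$ is $k$-Lipschitz, induction on $n$
shows that
\[
0\le(G_k^nu-G_k^n0)(t)\le\frac{(kt)^n}{n!}\,S^\alpha_tf .
\]
Letting $n\uparrow\infty$ gives $u\le v_k$.
\end{proof}

\subsection{Existence and uniqueness of solutions}

\begin{proof}[Proof of Theorem \ref{T.well}]
Let $f\le M\phi$. Lemma \ref{L.weight}, first with $p=1$ and then with
$p=1+\beta$, shows that every $u\in I_f$ satisfies
\begin{equation}\label{major}
S^\alpha_{t-s}\,\psi\big(u(s)\big)\le S^\alpha_{t-s}\,\psi(CM\phi)
\le C\,(M\phi)^{1+\beta},\qquad 0\le s\le t\le T.
\end{equation}
This is the only place where $1+\beta<q$ is used.

\smallskip\noindent$1^\circ$ (\emph{Existence}). By Lemma \ref{L.approx},
$v_{k+1}\le v_k$. Let $v:=\lim_kv_k\in I_f$. Then $\psi_k(v_k)\to\psi(v)$
pointwise, and $\psi_k(v_k)\le\psi(CM\phi)$ up to time $T$. By \eqref{major} and
dominated convergence, $v$ solves \eqref{eq} and satisfies \eqref{defect}.

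\smallskip\noindent$2^\circ$ (\emph{Uniqueness}). Let $u$ be any solution. By
Lemma \ref{L.approx}, $u\le v_k$ for all $k$, so $u\le v$. Then
$\psi(u)\le\psi(v)$, and \eqref{eq} gives $u\ge v$.

\smallskip\noindent$3^\circ$ (\emph{Continuity and semigroup property}). Apply
$S^\alpha_h$ to \eqref{eq} at time $r$, and subtract the result from \eqref{eq}
at time $r+h$. This gives
\begin{equation}\label{shift}
v(r+h)+\int_0^h\!\dd s\;S^\alpha_{h-s}\,\psi\big(v(r+s)\big)=S^\alpha_hv(r).
\end{equation}
Hence, by \eqref{major}, $|v(t)-S^\alpha_hv(t-h)|\le Ch\,(M\phi)^{1+\beta}$ for
$0<h\le t\le T$. By \eqref{cont}, $v(t)$ is thus a locally uniform limit of
continuous functions. Since $v(t)\le S^\alpha_tf$, we get $V_t\cF\subset\cF$,
and $V_t\Phi\subset\Phi$ by Corollary \ref{C.Phi}. Now \eqref{shift} and
uniqueness give $V_{r+h}=V_hV_r$.

\smallskip\noindent$4^\circ$ (\emph{Monotone limits}). The iterates $G_k^n0$
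increase with $f$, and hence so does $Vf$. If $f_n\uparrow f$, then $\lim_nVf_n$
solves \eqref{eq} by monotone convergence, so it equals $Vf$.
\end{proof}

\begin{remark}[\textbf{Strong continuity}]
Although we do not need it, we also recover from \cite{FM} that
$V_t\varphi\to\varphi$ in $\cH$ as $t\downarrow0$, for $\varphi\in\Phi$. Indeed,
the convergence holds pointwise by \eqref{source} and \eqref{defect}. The right
side of \eqref{Hnorm} bounds $\|V_t\varphi\|_\cH$ and tends to
$\|\varphi\|_\cH$, so the Riesz--Scheff\'e lemma applies.\hfill$\Diamond$
\end{remark}

Non-degeneracy will come from a lower bound to go with \eqref{defect}.

\begin{lemma}[\textbf{Effect of branching}]\label{L.lower}
For $f\in\cF$, the function $D(t):=S^\alpha_tf-V_tf$ satisfies
\[
D(t)\ge\min\big\{\tfrac12S_tf,\ t\,\psi(\tfrac12S_tf)\big\}.
\]
\end{lemma}

\begin{proof}
Let $v=Vf$. By \eqref{eq}, $S^\alpha_{t-s}D(s)\le D(t)$ for $s\le t$. Since
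$S\le S^\alpha$, it follows that $S_{t-s}v(s)\ge S_tf-D(t)$. At a point where
$D(t)\le\frac12S_tf$, equation \eqref{eq} and Jensen's inequality therefore give
\[
D(t)\ge\int_0^t\!\dd s\;\psi\big(S_{t-s}v(s)\big)\ge t\,\psi(\tfrac12S_tf).
\qedhere
\]
\end{proof}

\section{Construction of $X$}

We show that each step of the scheme in Section \ref{S.eq} can be carried out
with random measures (Proposition \ref{P.rep}). This gives the transition laws
of $X$ and the main result, Theorem \ref{T.ex}.

\subsection{Random measures for the iterates}\label{SS.rep}

A random measure is a random element of $\cR$. We use three standard facts; see
\cite[Chapters 12 and 16]{Kal}.
\begin{itemize}
\item[(R1)] The functions $\nu\mapsto\e^{-\la\nu,f\ra}$, $f\in\Cc$, form a
multiplicative class generating the Borel $\sigma$-field of $\cR$. So their
integrals determine a law on $\cR$, and a family of laws is a kernel as soon as
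these integrals are measurable in the parameter.
\item[(R2)] For each $\sigma$-finite measure $N$ there is a Poisson process
$(\xi_i)$ with intensity $N$, and
$\E\exp(-\sum_ih(\xi_i))=\exp(-\int\dd N\,(1-\e^{-h}))$ for measurable $h\ge0$.
\item[(R3)] Random measures $Y_n$ with $\sup_n\E\la Y_n,f\ra<\infty$ for all
$f\in\Cc$ have a subsequence which converges in law.
\end{itemize}

\begin{definition}[\textbf{Representable maps}]
Let $U$ assign to each $f\in\Cc$ a function $(t,x)\mapsto U_tf(x)$ in $I_f$. We
call $U$ \emph{representable} if for all $t\ge0$ and $\mu\in\cM_w$ there is a
random measure $Y$ with
\begin{equation}\label{rep}
\E\,\e^{-\la Y,f\ra}=\e^{-\la\mu,U_tf\ra}
\end{equation}
for all $f\in\Cc$.\hfill$\Diamond$
\end{definition}

Each $f\in\Cc$ is bounded by a multiple of $w$. So \eqref{rep} and Lemma
\ref{L.weight} imply
\begin{equation}\label{mean}
\E\la Y,f\ra=\lim_{\eps\downarrow0}\eps^{-1}
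\big(1-\e^{-\la\mu,U_t(\eps f)\ra}\big)\le\la\mu,S^\alpha_tf\ra<\infty .
\end{equation}
We write $\mu S^\alpha_t$ for the measure $f\mapsto\la\mu,S^\alpha_tf\ra$.

\begin{prop}[\textbf{Representation of the solution}]\label{P.rep}
$V$ is representable.
\end{prop}

\begin{proof}
If $\eta=0$, take $Y=\mu S^\alpha_t$. Let $\eta>0$. We have
$Vf=\lim_k\lim_nG_k^n0$, and $U=0$ is representable. So it suffices to show
that representability is preserved by $G_k$ and by pointwise limits.

\smallskip\noindent$1^\circ$ (\emph{One iteration}). The function
$\e^{-\psi'(z)/k}=\exp(-\eta(1+\beta)z^\beta/k)$ is the Laplace transform of a
law $\sigma_k$ on $(0,\infty)$. This is a point mass if $\beta=1$, and a
one-sided stable law if $\beta<1$ \cite[Section XIII.6]{Fel}. Integrating in $z$,
\[
g_k(u)=\int\pi_k(\dd r)\,(1-\e^{-ru}),\qquad
\pi_k(\dd r):=k\,r^{-1}\sigma_k(\dd r).
\]
Let $U$ be representable, and let $Q^U_t(\mu,\cdot)$ be the law of $Y$ in
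\eqref{rep}. By (R1), $Q^U_s(r\delta_y,\cdot)$ is a kernel in $(s,y,r)$. Given
$t$ and $\mu$, take Poisson points $(s_i,y_i,r_i,\nu_i)$ with the
$\sigma$-finite intensity
\[
\mathbf 1_{[0,t]}(s)\,\e^{-k(t-s)}\,\dd s\;(\mu S^\alpha_{t-s})(\dd y)\;
\pi_k(\dd r)\;Q^U_s(r\delta_y,\dd\nu),
\]
and put $Y:=\e^{-kt}\mu S^\alpha_t+\sum_i\nu_i$. Integrating
$1-\e^{-\la\nu,f\ra}$ over $\nu$ gives $1-\e^{-rU_sf(y)}$, and integrating this
over $r$ gives $g_k(U_sf(y))$. So, by (R2) and \eqref{G},
\[
-\log\E\,\e^{-\la Y,f\ra}=\big\la\mu,(G_kUf)(t)\big\ra,\qquad f\in\Cc .
\]
Since $G_kUf\in I_f$, the computation \eqref{mean} applies and shows that $Y$ is
almost surely Radon. Thus $f\mapsto G_kUf$ is representable.

\smallskip\noindent$2^\circ$ (\emph{Limits}). Let $U^n$ be representable with
$U^nf\to Uf$ pointwise. Fix $t$ and $\mu$, and let $Y_n$ be the corresponding
random measures. By \eqref{mean} and (R3), a subsequence converges in law to
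some $Y$. Moreover $\la\mu,U^n_tf\ra\to\la\mu,U_tf\ra$, by domination with
$S^\alpha_tf$. Hence $Y$ satisfies \eqref{rep}.
\end{proof}

\subsection{The process}\label{SS.X}

We can now state and prove the precise form of Theorem \ref{T.rough}. Recall
that $\Phi\subset\cF$ and $\cM\subset\cM_w$.

\begin{theorem}[\textbf{Existence of $X$}]\label{T.ex}
Assume Hypothesis \ref{H}, and let $V$ be as in Theorem \ref{T.well}. There is a
time-homogeneous Markov process $(X,\mathbf P_\mu,\mu\in\cM_w)$ in $\cM_w$,
unique in law, such that
\begin{equation}\label{final}
\E_\mu\,\e^{-\la X_t,f\ra}=\e^{-\la\mu,V_tf\ra},\qquad t\ge0,\quad f\in\cF,
\end{equation}
where $\e^{-\infty}:=0$. It has the following properties.
\begin{itemize}
\item[\rm(a)] $\E_\mu\la X_t,f\ra=\la\mu,S^\alpha_tf\ra$ for $f\in\cF$.
\item[\rm(b)] If $\eta>0$, $t>0$ and $\mu\ne0$, then $X_t$ is not almost surely
constant.
\item[\rm(c)] Let $\mu\in\cM$ and $t\ge0$. For each $\varphi\in\Phi$, both
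$\la\mu,V_t\varphi\ra$ and $\E_\mu\la X_t,\varphi\ra$ are finite. If
$\mu\in\cM_\phi$, then $X_t\in\cM_\phi\subset\cM$ almost surely. If $\eta=0$,
then $X_t=\mu S^\alpha_t\in\cM$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $Y$ represent $V$ at $(t,\mu)$, and let $Q_t(\mu,\cdot)$ be its law. By
(R1), $Q_t$ is a kernel. By \eqref{defect},
$\eps^{-1}V_t(\eps f)\to S^\alpha_tf$ as $\eps\downarrow0$. So dominated
convergence in \eqref{mean} gives $\E\la Y,f\ra=\la\mu,S^\alpha_tf\ra$ for
$f\in\Cc$. Every $f\in\cF$ is an increasing limit of functions $f_n\in\Cc$, and
then $V_tf_n\uparrow V_tf$. Hence \eqref{final} and (a) hold for $Y$ and all
$f\in\cF$.

Taking $f=w$ in (a) shows that $Q_t(\mu,\cM_w)=1$. Since $V_tf\in\cF$,
\[
\int Q_s(\mu,\dd\nu)\int Q_t(\nu,\dd\nu')\,\e^{-\la\nu',f\ra}
=\e^{-\la\mu,V_sV_tf\ra}=\e^{-\la\mu,V_{s+t}f\ra},
\]
so $Q_sQ_t=Q_{s+t}$ by (R1). Kolmogorov's extension theorem on the standard
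Borel space $\cM_w$ now gives $X$. By (R1), formula \eqref{final} for $f\in\Cc$
already determines the transition kernels, and with them the law of $X$.

If $X_t$ is almost surely constant, then \eqref{final} and (a) give
$\la\mu,S^\alpha_tf-V_tf\ra=0$ for $f\in\Cc$. For $\eta,t>0$ and $f\ne0$ the
integrand is everywhere positive, by Lemma \ref{L.lower}. This proves (b).
Finally, (c) follows from (a), because $V_t\varphi\le S^\alpha_t\varphi\in\Phi$
and $S^\alpha_t\phi\le C\phi$.
\end{proof}

\subsection{A complement on the state space}\label{SS.state}

The existence proof is complete. It remains to explain why Theorem
\ref{T.ex}(c) cannot be improved. First, $\cM_\phi\ne\cM$. Indeed,
\[
\mu(\dd x):=\mathbf 1_{\{|x|>1\}}\,|x|^{-1}\phi(x)\,\dd x
\]
has $\la\mu,\phi\ra=\int_{|x|>1}\dd x\,|x|^{-d}=\infty$. It belongs to $\cM$ by
H\"older's inequality, since the exponent conjugate to $\varrho$ exceeds
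$(d+1)/2$. Started from such a measure, the process forms clumps far from the
origin, and a test function can be fitted to them.

\begin{prop}[\textbf{$\cM$ is not invariant}]\label{P.state}
If $\eta>0$, $t>0$ and $\mu\in\cM\setminus\cM_\phi$, then $X_t\notin\cM$,
$\mathbf P_\mu$-almost surely.
\end{prop}

By (R1), the same holds for any process which satisfies \eqref{final} for all
$f\in\Phi$.

\begin{proof}
$1^\circ$ (\emph{Independent pieces}). Let $B_z:=z+[-\frac12,\frac12)^d$ for
$z\in\mathsf Z^d$. Fix a continuous $\chi$ with
$\mathbf 1_{B_0}\le\chi\le\mathbf 1_{\{|x|<1\}}$. For $|z|\ge2$ put
$\chi_z:=\chi(\cdot-z)$ and $\eps_z:=\phi(z)\le1$. On the support of $\chi_z$,
the function $\phi$ is comparable to $\eps_z$, uniformly in $z$. Since $\phi$ is
$\mu$-integrable on bounded sets, $\sum_z\eps_z\mu(B_z)=\infty$.

We can therefore choose disjoint finite sets $J_1,J_2,\ldots$ of sites with
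$\eps_z\le2^{-j}$ on $J_j$ and $\sum_{z\in J_j}\eps_z\mu(B_z)\ge1$. For
$z\in J_j$ let $\mu_z:=c_j\,\mu|_{B_z}$, with $c_j\le1$ chosen so that the
numbers $a_z:=\eps_z\mu_z(B_z)$ have sum $1/j$ over $J_j$. From now on $z$ runs
through $\bigcup_jJ_j$. Then
\begin{equation}\label{az}
\sum_za_z=\infty,\qquad\sum_z\eps_za_z<\infty,\qquad
a_z\to0\ \text{ as }|z|\to\infty .
\end{equation}
By \eqref{final}, after enlarging the probability space we may write
$X_t=X'+\sum_zX^z$ with independent terms, where $X^z$ has law
$Q_t(\mu_z,\cdot)$ and $X'$ has law $Q_t(\mu-\sum_z\mu_z,\cdot)$. Put
$Y_z:=\la X^z,\chi_z\ra$. As $\eps_z\chi_z\le C\phi$, Lemma \ref{L.weight} gives
\begin{equation}\label{small}
\la\mu_z,V_t(\eps_z\chi_z)\ra\le\la\mu_z,S^\alpha_t(\eps_z\chi_z)\ra
=\eps_z\E Y_z\le Ca_z .
\end{equation}

\smallskip\noindent$2^\circ$ (\emph{A random test function}). Let
$\varphi:=\sum_z\eps_z(Y_z\wedge1)\chi_z$. The supports have bounded overlap, so
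$\varphi\in\cF$, and
\[
\E\|\varphi\|_\cH^\varrho\le C\sum_z\eps_z^{1+\varrho}\,\E Y_z
\le C\sum_z\eps_za_z<\infty .
\]
Thus $\varphi\in\Phi$ almost surely.

\smallskip\noindent$3^\circ$ (\emph{Divergence}). The variables
$W_z:=1-\e^{-\eps_zY_z}-\eps_z(1-\e^{-Y_z})$ are independent and take values in
$[0,1]$. They satisfy
\[
W_z\le\eps_z\big(Y_z-1+\e^{-Y_z}\big)\le\eps_z(Y_z\wedge1)\,Y_z,
\]
so $\la X_t,\varphi\ra\ge\sum_zW_z$. Using $y-y^2\le1-\e^{-y}\le y$ together
with \eqref{final} and \eqref{small}, and then \eqref{defect}, we find
\begin{align*}
\E W_z&\ge\big\la\mu_z,V_t(\eps_z\chi_z)-\eps_zV_t\chi_z\big\ra-Ca_z^2\\
&\ge\eps_z\big\la\mu_z,S^\alpha_t\chi_z-V_t\chi_z\big\ra-Ca_z(\eps_z^\beta+a_z).
\end{align*}
By Lemma \ref{L.lower} and the translation invariance of $S$, there is a $c>0$
independent of $z$ with $S^\alpha_t\chi_z-V_t\chi_z\ge c$ on $B_z$. So
$\E W_z\ge ca_z/2$ for all but finitely many $z$, and $\sum_z\E W_z=\infty$ by
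\eqref{az}. For independent $[0,1]$-valued variables this forces
$\sum_zW_z=\infty$ almost surely. Hence $\la X_t,\varphi\ra=\infty$, and
$X_t\notin\cM$.
\end{proof}

\begin{thebibliography}{AGHH88}

\bibitem[ABD95]{ABD}
S.~Albeverio, Z.~Brze\'zniak, and L.~Dabrowski.
Fundamental solution of the heat and Schr\"odinger equations with point
interaction. \emph{J. Funct. Anal.}, 130:220--254, 1995.

\bibitem[AGHH88]{AGHH}
S.~Albeverio, F.~Gesztesy, R.~H{\o}egh-Krohn, and H.~Holden.
\emph{Solvable Models in Quantum Mechanics}. Springer, 1988.

\bibitem[EF00]{EF}
J.~Engl\"ander and K.~Fleischmann.
Extinction properties of super-Brownian motions with additional spatially
dependent mass production. \emph{Stochastic Process. Appl.}, 88:37--58, 2000.

\bibitem[EP99]{EP}
J.~Engl\"ander and R.~G. Pinsky.
On the construction and support properties of measure-valued diffusions on
$D\subseteq\R^d$ with spatially dependent branching.
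\emph{Ann. Probab.}, 27:684--730, 1999.

\bibitem[FL20]{FL}
R.~Fang and Z.~Li.
Construction of continuous-state branching processes in varying environments.
arXiv:2002.09113, 2020.

\bibitem[Fel71]{Fel}
W.~Feller.
\emph{An Introduction to Probability Theory and Its Applications}, Vol.~II.
Wiley, second edition, 1971.

\bibitem[FM04]{FM}
K.~Fleischmann and C.~Mueller.
Super-Brownian motion with extra birth at one point.
\emph{SIAM J. Math. Anal.}, 36:740--772, 2004.
Our description of the proof follows the preprint arXiv:math/0211435.

\bibitem[FMV07]{FMV}
K.~Fleischmann, C.~Mueller, and P.~Vogt.
The large scale behavior of super-Brownian motion in three dimensions with a
single point source. \emph{Commun. Stoch. Anal.}, 1:19--28, 2007.

\bibitem[GK13]{GK}
R.~Grummt and M.~Kolb.
Law of large numbers for super-Brownian motions with a single point source.
\emph{Stochastic Process. Appl.}, 123:1183--1212, 2013.

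\bibitem[Kal02]{Kal}
O.~Kallenberg.
\emph{Foundations of Modern Probability}. Springer, second edition, 2002.

\bibitem[Li11]{Li}
Z.~Li.
\emph{Measure-Valued Branching Markov Processes}. Springer, 2011.

\bibitem[Nak26]{Nak}
M.~Nakashima.
Feynman--Kac formula for the heat equation with a one-center point interaction
in $d=3$. arXiv:2606.11677, 2026.

\bibitem[Sil68]{Sil}
M.~L. Silverstein.
A new approach to local times. \emph{J. Math. Mech.}, 17:1023--1054, 1968.

\bibitem[Wat68]{Wat}
S.~Watanabe.
A limit theorem of branching processes and continuous state branching
processes. \emph{J. Math. Kyoto Univ.}, 8:141--167, 1968.

\end{thebibliography}

\end{document}
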